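# The exact threshold for reconstructing a random picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour a $d$-dimensional grid of side $n$ uniformly at random with $q$ colours, where $d,q\ge2$, and observe the multiset of its subgrids of side $k$. We prove that reconstruction has a sharp threshold at $n^d/q^{k^d}=\lambda_c$, where $\lambda_c$ is the positive solution of $H(\mathrm{Poisson}(\lambda))=\lambda\log q$. We also determine the exponential growth rate of the number of solutions. For binary pictures $\lambda_c\approx2.70$. This resolves the critical case left open by Narayanan and Yap, up to a factor $1+o(1)$ in $n$, and shows that their conjectured criterion gives the wrong constant.

## 1. Introduction

Fix $d,q\ge2$. A *picture* is a map $X:[0,n)^d\to\mathbb Z_q$, where intervals consist of integers. The *window* at *position* $v\in V=[0,n-k]^d$ is $v+[0,k)^d$. Its *card* $W_v(X)$ is the pattern of $X$ on it. There are $M=q^{k^d}$ possible cards. The *deck* $D=(D_w)$ records how often each card $w$ occurs.

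Let $X$ be uniform, and let $Z$ be the number of pictures with the same deck as $X$. Thus $X$ is *reconstructible* when $Z=1$. Put
$$\lambda_n=n^d/q^{k^d}.$$

**Previous results.** Mossel and Ross [9] posed the problem and located the threshold for $k^d$ up to a constant factor. Ding and Liu [4] showed that it is $k^d\sim d\log_q n$.

For $d=q=2$, Narayanan and Yap [10] proved two-point concentration. With high probability (whp), $X$ is reconstructible if $k2^k\lambda_n\to0$ and is not if $\lambda_n\to\infty$. Demidovich, Panichkin and Zhukovskii [3] extended this to all $d,q\ge2$. They proved reconstructibility for $k\ge(d\log_qn)^{1/d}+1/d+\varepsilon$ and non-reconstructibility for $k\le(d\log_qn)^{1/d}-\varepsilon$. These are the best previous bounds; see [5] for a recent account. They leave a gap of a factor about $q^{k^{d-1}}$ in $\lambda_n$.

Narayanan and Yap asked what happens at the critical value of $k$. They conjectured that the answer is decided by whether their counting bound $\binom{|V|+M-1}{M-1}2^{-n^2}$ tends to zero. This would put the threshold at $\lambda_n\approx3.40$.

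**The new result.** Let $P_\lambda$ be Poisson with mean $\lambda$. Its entropy $\mathcal H(\lambda)=\lambda-\lambda\log\lambda+\mathbb E\log P_\lambda!$ satisfies
$$\frac{\mathcal H(\lambda)}\lambda=1-\log\lambda+\mathbb E\,\frac{\log (P_\lambda+1)!}{P_\lambda+1}.\tag{1}$$
Since $\mathcal H''(\lambda)=-1/\lambda+\mathbb E\log\frac{P_\lambda+2}{P_\lambda+1}<0$, this ratio decreases strictly from $\infty$ to $0$. Define $\lambda_c=\lambda_c(q)>0$ by
$$\mathcal H(\lambda_c)=\lambda_c\log q .$$

**Theorem 1.** *Fix $d,q\ge2$, and let $n\to\infty$ with $k=k(n)\le n$.*

*(a) If $\limsup\lambda_n<\lambda_c$, then whp $X$ is reconstructible.*

*(b) If $\liminf\lambda_n>\lambda_c$, then whp $X$ is not reconstructible.*

*(c) If $\lambda_n\to\lambda\in(0,\infty)$, then $n^{-d}\log Z\to\big(\log q-\mathcal H(\lambda)/\lambda\big)_+$ in probability.*

As $\lambda_c(2)\approx2.70$, an entropy bound does decide reconstructibility, but it is not the bound proposed in [10]. For the related random jigsaw problem, the sharpness of the entropy bound remains open [8, 5]. We do not decide reconstructibility when $\lambda_n\to\lambda_c$, and our proof gives no efficient algorithm.

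**Outline.** Near $\lambda_c$, a large square can be filled in exponentially many wrong ways using only cards from the deck. The local look-ahead used in [3, 10] therefore does not apply. The deck is also a fixed function of the picture, so there is no random code to average over.

Section 3 proves (c) by an interpolation that gradually deletes classes of cards. It is in the spirit of the Aizenman–Sims–Starr scheme [1] and was suggested by threshold saturation in coding theory [7]. It uses the random ordering from Radhakrishnan's proof of Brégman's theorem [11], and a union bound of the type used for convolutional codes [13].

Part (c) still allows $e^{o(n^d)}$ unrelated solutions below $\lambda_c$. Section 4 excludes these by hiding some cards and resampling cells that only hidden cards see. Sections 5 and 6 then remove all remaining errors.

## 2. Tools and the lower bound

Logarithms are natural, $h=\log q$, and distances are $\ell^\infty$ distances. We use four standard facts.

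**(F1)** Let $A_1,\dots,A_r$ be disjoint sets of cells. Let $t_1,\dots,t_r$ be nonzero vectors with the same lexicographic sign. Then $X(x)=X(x+t_i)$ for all $i$ and all $x\in A_i$ with probability $q^{-\sum|A_i|}$. To see this, expose the cells in lexicographic order or its reverse.

**(F2)** (Local lemma; see [6].) Consider $N$ bad events determined by independent variables. Suppose each has probability at most $p$ and shares variables with $o(1/p)$ bad events. Then none occurs with probability at least $e^{-(1+o(1))pN}$. Conditioning on this multiplies the probability of another event by at most $e^{(1+o(1))pj}$, where $j$ is the number of bad events sharing variables with it.

**(F3)** (Reimer [12].) In a finite product space, the probability that several events occur on disjoint sets of coordinates is at most the product of their probabilities.

**(F4)** For any probability distributions $Q_O$ depending on $O$, we have $H(Y\mid O)\le\mathbb E[-\log Q_O(Y)]$. We call $-\log Q_O(Y)$ the *cost* of describing $Y$.

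**Proof of (b) and of the lower bound in (c).** Suppose $\lambda_n\to\lambda\in(0,\infty)$, and let $w,w'$ be independent uniform cards. Averaged over $w,w'$, two different windows carry prescribed members of $\{w,w'\}$ with probability $M^{-2}$, by (F1). The Chen–Stein bound [2] therefore puts the law of $(D_w,D_{w'})$ within total variation distance $O(k^d/M)$ of two independent Poisson variables of mean $|V|/M$.

By Chebyshev's inequality, the empirical distribution of the $D_w$ converges in probability to that of $P_\lambda$. Since $\mathbb E\sum_wD_w^2=O(M)$, it follows that
$$-\frac1M\log\prod_w\mathbb P(P_\lambda=D_w)\to\mathcal H(\lambda)\quad\text{in probability}.$$
Hence whp the deck belongs to a deterministic set of at most $e^{M\mathcal H(\lambda)+o(M)}$ decks. At most $x$ times that many pictures have a deck in this set and $Z\le x$. Thus whp
$$\log Z\ge n^d\big(h-\mathcal H(\lambda)/\lambda-o(1)\big).\tag{2}$$
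If $\lambda_n\to\infty$, there are at most $\binom{n^d+M}{M}=e^{o(n^d)}$ decks, so again whp $Z>1$. Passing to subsequences proves (b). ∎

## 3. The interpolation

From now on, asymptotics are as $k\to\infty$ with all constants fixed.

### 3.1 Hidden cards, blocks and tags

Section 4 needs an entropy bound that survives the loss of some cards, so we define those cards first.

Fix a small $\varepsilon>0$. Let $b$ be the least integer with $\varepsilon_k:=k^dq^{-2db}\le\varepsilon$. Then $\varepsilon_k>\varepsilon q^{-2d}$ and $q^b=O_\varepsilon(\sqrt k)$. Let
$$\mathsf C=\{\pm je_i:1\le j\le b,\ 1\le i\le d\}$$
be a cross with its centre removed. Let $\omega$ be a uniform pattern on $\mathsf C$, independent of everything else.

A cell $z$ of a pattern is *marked* if $z+\mathsf C$ lies in the domain and carries $\omega$. A cell $o$ of a card is *flagged* if the card agrees with $\omega$ on the part of $o+\mathsf C$ inside the card. A card is *hidden* if it has a flagged cell, and *visible* otherwise. We also allow $\varepsilon=0$, which means that all cards are visible.

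A cell near $j\ge1$ faces of a card keeps at least $2d-j$ complete arms of its cross. So the expected number of flagged cells of a uniform card that are not marked in it is
$$O\Big(\sum_{j=1}^d k^{d-j}b^jq^{-(2d-j)b}\Big)=o(1).\tag{3}$$

A *block* is a pattern on $[0,L)^d$, where $L=k^{d+2}$. It has $B=(L-k+1)^d$ windows. Let $\ell=\lceil k^{1/4}\rceil$, and let $a=O(\log k)$ be the least integer with $q^a\ge L^{3d}$. For a block $y$ put
$$\mathbf g=(k-\ell-a+1,\,k-1,\dots,k-1),\qquad \zeta(x)=y(x)+y(x+\mathbf g).$$
The *tag* at $x$ is the word $(\zeta(x+je_1))_{0\le j<a}$, whenever it is defined. The window at $v$ contains exactly $\ell$ tags, those at $v,\dots,v+(\ell-1)e_1$. A tag lies in at most $\ell$ windows, which are consecutive in direction $e_1$. Let $B'\le L^d$ be the number of tags in a block.

Let $\Omega$ be the set of blocks whose tags are all distinct. Such a block also has distinct cards. For a uniform block, $\zeta$ is uniform, so the block lies outside $\Omega$ with probability at most $L^{-d}$.

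Given blocks $y_1,\dots,y_m\in\Omega$, let $D_w$ count those containing the card $w$. The *observation* is
$$O=\big(m,\ \omega,\ (D_w)_{w\text{ visible}}\big).$$

**Proposition 2.** *Fix $\lambda>0$. Let $m\le\lambda M/B$, and let $y_1,\dots,y_m$ be independent and uniform in $\Omega$.*

*(i) If $\varepsilon=0$, then $H(y_1,\dots,y_m\mid O)\le M(\lambda h-\mathcal H(\lambda))_++o(M)$.*

*(ii) If $\varepsilon>0$ and $\lambda<\lambda_c$, then $H(y_1\mid O)\le C\varepsilon^2B$ for large $k$, where $C=C(d,q,\lambda)$.*

Fix $\lambda<\lambda_1<\lambda_2$, with $\lambda_2<\lambda_c$ in case (ii), and fix a large constant $t_0$.

### 3.2 Forbidding tags

For $\mathcal F\subset\mathbb Z_q^a$, let $\Omega_{\mathcal F}$ consist of the blocks of $\Omega$ with no tag in $\mathcal F$. Let $\nu$ be uniform on $\Omega_{\mathcal F}$, and put $p=|\mathcal F|q^{-a}$.

The *system* $(\mathcal F,\xi)$ consists of $m$ independent samples from $\nu$, where $m$ is Poisson with mean $\bar m=\xi|\Omega_{\mathcal F}|$. Call it *admissible* if
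$$p\ell\le t_0+1\qquad\text{and}\qquad \bar mBe^{p\ell}\le\lambda_2M .$$
All estimates below are uniform over admissible systems. Write $\lambda_w=\mathbb ED_w$.

**Lemma 3.** *An admissible system has the following properties.*

*(a) An event depending on $O(\log k)$ cells has $\nu$-probability at most $1+o(1)$ times its uniform probability.*

*(b) Every card has $\lambda_w\le\lambda_2+o(1)$.*

*(c) Let $\mathcal W$ be a set of at most $k^{1.2}$ cards, and let $j(y)$ count those that occur in $y$. Then*
$$\bar m\,\mathbb E_\nu\big[(1+q)^{j(y)};\ j(y)\ge2\big]=o(1).$$

*Proof.* Condition a uniform block to have no tag in $\mathcal F$. By (F2), this multiplies the probability of an event depending on $j$ cells by at most $e^{O(apj)}$. Since $a^2p=o(1)$, the conditioned block lies in $\Omega$ with probability $1-o(1)$. This proves (a). It also lets us ignore the restriction to $\Omega$ in the upper bounds below.

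Given $\zeta$, the colours of one chosen cell from each chain $x+\mathbb Z\mathbf g$ are independent and uniform. A card prescribes $\ell+a-1$ consecutive values of $\zeta$ and meets $k^d-(\ell+a-1)$ chains. Those values of $\zeta$ touch at most $\ell+2a$ tags. Applying (F2) in the variables $\zeta$ gives $\nu(W_v=w)\le(1+o(1))e^{p\ell}/M$, which proves (b).

Next let $A$ be the union of two windows at distance $r\ge1$, so $|A|\ge k^d+\min(r,k)k^{d-1}$. We claim that every pattern on $A$ has $\nu$-probability at most
$$2M^{-1}q^{-\min(r,k)k^{d-1}/2}.\tag{4}$$
For $r>k/8$ this follows from the first paragraph, because $ap=o(1)$. For $r\le k/8$, the set $A$ meets $|A|-|A\cap(A-\mathbf g)|$ chains. Moreover
$$|A\cap(A-\mathbf g)|\le(r+\ell+a)(r+1)^{d-1}\le rk^{d-1}/2,$$
which gives (4).

If $j(y)=j\ge2$, two of the windows involved are at distance at least $j^{1/d}/2$. By (4),
$$\bar m\,\nu\big(j(y)=j\big)\le k^{O(1)}q^{-j^{1/d}k^{d-1}/4}.$$
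Since $j=o(j^{1/d}k^{d-1})$ for $j\le k^{1.2}$, summing over $j$ proves (c). ∎

Let $\mu$ be the conditional law of $y_1$ given $O$, and define
$$G(\mathcal F,\xi)=H(y_1,\dots,y_m\mid O),\qquad \mathcal E=\mathbb E\sum_{i\le m}-\log\mu(y_i).$$
For a fixed number $m$ of blocks, write $F(m)=H(y_1,\dots,y_m\mid O)$. Revealing one block leaves the same problem with $m-1$ blocks. Hence
$$F(m)-F(m-1)=H(y_1\mid O),\quad\text{and this is nondecreasing in }m.\tag{5}$$
Differentiating the Poisson average of $F$ gives
$$\xi\,\partial_\xi G=\mathcal E.\tag{6}$$

Let $\Pi(w,w')$ be the conditional expectation, given $O$, of the number of blocks containing both $w$ and $w'$. A window $v$ of a block $y$ is *stuck* if, for some $1\le j<\ell$, the card $W_{v-je_1}(y)$ exists, is visible, and satisfies
$$\Pi\big(W_{v-je_1}(y),W_v(y)\big)\ge e^{-\sqrt k}.$$
A window is *active* if its card is visible and it is not stuck. Put
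$$\tau(j)=1+\frac{\log j!}{j}-\log j\ \ge0,\qquad \mathcal T=\mathbb E\sum_{i\le m}\ \sum_{v\text{ active in }y_i}\tau\big(D_{W_v(y_i)}\big).$$
The quantity $\mathcal T$ will cancel between the next two lemmas.

### 3.3 Removing a tag

**Lemma 4.** *In an admissible system,*
$$\sum_{c\notin\mathcal F}\big[G(\mathcal F,\xi)-G(\mathcal F\cup\{c\},\xi)\big]\le B'\mathcal E-\ell\,\mathcal T+O(a\bar mB).$$

*Proof.* Let $I_c$ index the blocks that contain the tag $c$, and let $\pi_c$ be the $\nu$-probability of containing $c$. Revealing these blocks leaves exactly the system $(\mathcal F\cup\{c\},\xi)$. So the summand equals $H(I_c,(y_i)_{i\in I_c}\mid O)$. Since $\sum_c\pi_c=B'$, describing the sets $I_c$ costs in total at most
$$\bar m\sum_c\pi_c\log(e/\pi_c)=O(a\bar mB).$$

Give the blocks independent uniform times $s_i\in[0,1]$, known to the decoder. Describe the blocks of $I_c$ in decreasing order of time. When $y_i$ is to be described, set
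$$R_w=\#\{j:s_j\le s_i,\ y_j\text{ contains }w\}.$$
If $w$ is visible and contains the tag $c$, the decoder knows $R_w$, because every block containing $w$ belongs to $I_c$.

For a block $y$ containing $c$, let $A_c(y)$ be the set of cards of its active windows that contain $c$. Then $|A_c(y)|\le\ell$. Apply (F4) with
$$Q_i(y)=\frac{\mu(y)}{\mathcal Z_i}\prod_{w\in A_c(y)}\frac{R_w}{s_iD_w},$$
normalised over the blocks in the support of $\mu$ that contain $c$.

Condition on all the blocks and on $\omega$. For $w\in A_c(y_i)$, the rank $R_w$ is uniform on $\{1,\dots,D_w\}$. Hence $\mathbb E\log(R_w/(s_iD_w))=\tau(D_w)$. Each block contains $B'$ tags and each window contains $\ell$. Summing over $c$ and $i\in I_c$ therefore gives total expected cost
$$B'\mathcal E-\ell\,\mathcal T+\mathbb E\sum_c\sum_{i\in I_c}\log\mathcal Z_i .$$

Let $\beta_c$ be the $\mu$-measure of the blocks $y$ containing $c$ for which some $y_j$ contains two cards of $A_c(y)$. Active windows are visible and not stuck, so
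$$\mathbb E[\beta_c\mid O]\le\ell^2e^{-\sqrt k}.$$
Expand each $R_w$ as a sum over the $D_w$ blocks containing $w$, and average over the times other than $s_i$. The product in $Q_i(y)$ always has mean at most $s_i^{-\ell}$. If no $y_j$ contains two cards of $A_c(y)$, its mean is at most $s_i^{-1}$. By Jensen's inequality, the conditional mean of $\log\mathcal Z_i$ is at most
$$\log(s_i^{-1}+\beta_cs_i^{-\ell})\le\log(1/s_i)+\ell\log(1+\beta_c^{1/\ell}/s_i)\le\log(1/s_i)+\ell\beta_c^{1/(2\ell)}s_i^{-1/2}.$$
The first term contributes $\bar mB'$ in total. The second contributes at most
$$2\ell q^a\bar m\,(\ell^2e^{-\sqrt k})^{1/(2\ell)}=o(\bar m).\qquad∎$$

### 3.4 The entropy of one block

Put $h_2=\min\{\mathcal H(\lambda_2)/\lambda_2,\ h+1\}$. In case (ii) we have $h_2>h$.

**Lemma 5.** *In an admissible system, $\mathcal E\le\mathcal T+(\kappa+o(1))\bar mB$. Here $\kappa=(h-h_2)_+$ in case (i), and $\kappa=C(d,q,\lambda_2)\varepsilon^2$ in case (ii).*

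*Proof.* Add an independent block $y\sim\nu$ to the system, and let $D$ and $O$ refer to the enlarged system. By Poisson size-biasing, it suffices to prove
$$H(y\mid O)\le\mathbb E\sum_{v\text{ active in }y}\tau(D_{W_v(y)})+(\kappa+o(1))B.\tag{7}$$

We describe $y$ along lines in direction $e_2$, ordered lexicographically by $(x_1,x_3,\dots,x_d)$. The *front* of a window is its last line of $k$ cells.

First describe outright the lines that contain no front. On each other line, describe runs of $k$ cells at both ends and at suitable intermediate places. Choose them so that the remaining *segments* have lengths between $K$ and $2K$, where $K=k^{1.1}$. All this costs $o(B)$.

Fix a segment, and suppose that all earlier lines are known. The windows of the segment are those whose fronts meet it. There are at most $3K$ of them, and different segments have different windows.

*Stuck windows.* Among the stuck windows of the segment, choose $O(K/k)$ whose fronts have the same union as all the stuck fronts. For visible $w$ we have $\sum_{w'}\Pi(w,w')=BD_w$. So, once $v$ and $j$ are specified, a stuck card lies in a known list of size at most $BD_we^{\sqrt k}$, where $w=W_{v-je_1}(y)$. Also $\mathbb E\max_vD_{W_v(y)}=O(B)$. Describing the chosen windows therefore has expected cost $O(K/\sqrt k)=o(K)$.

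*The other cells.* Put $f(w)=D_w/\max(\lambda_w,1/q)$ for visible $w$, and $f(w)=1$ for hidden $w$. Consider the fillings $y'$ of the segment that agree with $y$ on the stuck fronts. Give each a probability proportional to $\prod_vf(W_v(y'))$, the product being over the windows of the segment.

Let $\Delta(y')=\{v:W_v(y')\ne W_v(y)\}$. This set contains no stuck window. For $w=W_v(y)$, put $U_v=\log f(w)+\tau(D_w)$ if $w$ is visible, and $U_v=0$ otherwise. Since $\tau\ge0$, the cost of the true filling, minus the sum of $\tau$ over the active windows of the segment, is at most
$$\log\sum_{y'}\ \prod_{v\in\Delta(y')}f(W_v(y'))\,e^{-U_v}.\tag{8}$$
We now extend this sum to all fillings.

Each set $\Delta(y')$ splits into maximal intervals $J$ of length at least $k$. So there are $e^{o(K)}$ possible sets $\Delta$. Each arises from at most $n_\Delta=\prod_Jq^{|J|-k+1}$ fillings. Put
$$\bar f_\Delta=\frac1{n_\Delta}\sum_{y':\,\Delta(y')=\Delta}\ \prod_{v\in\Delta}f(W_v(y')).$$
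Then (8) is at most
$$\log\sum_\Delta\bar f_\Delta+\max_\Delta\sum_J\Big[h(|J|-k+1)-\sum_{v\in J}U_v\Big].\tag{9}$$

*The first term of (9).* Condition on $y$ and $\omega$. The first tag of a window avoids its front, and the tags of $y$ are distinct. So the cards $W_v(y')$, $v\in\Delta(y')$, are distinct and do not occur in $y$. Let $\mathcal W$ be the set of visible ones.

For $A\subset\mathcal W$, let $\lambda_A$ be the expected number of other blocks containing all of $A$. The Poisson moment formula writes $\mathbb E\prod_{w\in\mathcal W}D_w$ as the sum, over partitions of $\mathcal W$, of the product of $\lambda_A$ over the parts $A$. By Lemma 3(c),
$$\mathbb E\prod_{w\in\mathcal W}f(w)\le\exp\Big(\sum_{A\subset\mathcal W,\ |A|\ge2}q^{|A|}\lambda_A\Big)=1+o(1).$$
By Jensen's inequality, the first term of (9) has expectation at most $o(K)$.

*The second term of (9).* For visible $w=W_v(y)$,
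$$U_v=1+\frac{\log D_w!}{D_w}-\log\max(\lambda_w,1/q),$$
which increases with $D_w$. Decrease $D_w$ by discarding each other block that contains two true cards of the segment. By Lemma 3(c), the resulting counts are independent, and each is $1$ plus a Poisson variable of mean $\lambda_w-o(1)$.

The resulting lower bounds for the $U_v$ are independent and have bounded variances. Their means are at least $h_2-o(1)$. For $\lambda_w\ge1/q$ this follows from (1) and Lemma 3(b), and for $\lambda_w<1/q$ it is immediate.

By Doob's inequality, the largest fluctuation of an interval sum has expectation $O(\sqrt K)$. Each $\Delta$ has $O(K/k)$ intervals. Let $I$ be the set of windows of the segment whose true card is hidden. The second term of (9) then has expectation at most
$$o(K)+\mathbb E\max_\Delta\sum_J\big[h(|J|-k)-h_2|J\setminus I|\big].\tag{10}$$
In case (i), $I$ is empty, and summing over segments gives (7).

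In case (ii), choose a constant $A_0$ with $2/(A_0-1)\le1-h/h_2$. Call a marked cell of $y$ *isolated* if no other marked cell lies within distance $A_0k$. Let $I_1\subset I$ consist of the windows containing an isolated marked cell. Each such cell contributes an interval of at most $k$ windows.

If $J$ meets at most one of these intervals, then $|J\setminus I_1|\ge|J|-k$. If it meets $j\ge2$ of them, then $|J|\ge j(A_0-1)k/2$, so $|J\setminus I_1|\ge(h/h_2)|J|$. In both cases
$$h(|J|-k)\le h_2|J\setminus I_1|.$$
So the maximum in (10) is at most $h_2|I\setminus I_1|$.

By (F1), two given cells of a uniform block are both marked with probability $q^{-4db}$, averaged over $\omega$. By Lemma 3(a) and (3), a window therefore lies in $I\setminus I_1$ with probability $O(A_0^d\varepsilon^2)+o(1)$. This proves (7). ∎

### 3.5 Proof of Proposition 2

Start with $\mathcal F_0=\emptyset$, and add each word to $\mathcal F_t$ independently at rate one. Put $\xi_t=\xi_0e^{(B'-\ell)t}$, where $\xi_0|\Omega|=\lambda_1M/B$. Every block in $\Omega$ has exactly $B'$ different tags, so
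$$\mathcal M_t=e^{B't}|\Omega_{\mathcal F_t}|/|\Omega|$$
is a martingale. Also $\bar m_tB=\lambda_1Me^{-\ell t}\mathcal M_t$.

Choose $\gamma\in(0,1)$ with $\lambda_1(1+\gamma)e^\gamma\le\lambda_2$. Let $t_*$ be the first time at which $t=t_0/\ell$, or $\mathcal M_t=1+\gamma$, or $p_t\ell\ge t\ell+\gamma$. Before $t_*$ the system is admissible.

The martingale jumps only downwards. By Lemma 3(a), its predictable quadratic variation grows at rate $O(\sum_c\pi_c^2)=O(L^{2d}q^{-a})=o(1)$. The process $|\mathcal F_t|$ is dominated by a Poisson process of rate $q^a$. Doob's inequality therefore gives $t_*=t_0/\ell$ whp. Since always $G\le\bar mL^dh$,
$$\mathbb EG(\mathcal F_{t_*},\xi_{t_*})\le\big(O(e^{-t_0})+o(1)\big)M .$$

By (6) and Lemmas 4 and 5, the drift of $G(\mathcal F_t,\xi_t)$ before $t_*$ is at least
$$(B'-\ell)\mathcal E-B'\mathcal E+\ell\,\mathcal T-O(a\bar m_tB)\ \ge\ -\ell(\kappa+o(1))\bar m_tB,$$
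because $a=o(\ell)$. Dynkin's formula now gives
$$G(\emptyset,\xi_0)\le\big(\lambda_2\kappa+O(e^{-t_0})+o(1)\big)M .$$

The constant $t_0$ was arbitrary. Whp the initial system has at least $m_1=\lfloor(\lambda+\lambda_1)M/(2B)\rfloor$ blocks. Since $F$ is nondecreasing, $F(m_1)\le(\lambda_2\kappa+o(1))M$. Letting $\lambda_2\downarrow\lambda$ proves (i). For (ii), (5) gives
$$H(y_1\mid O)\le F(m_1)/(m_1-m)=O(\varepsilon^2B).\qquad∎$$

### 3.6 Proof of Theorem 1(c)

Cut the picture into blocks, leaving a thin remainder. Define its *side information* to be:

- the locations and contents of the blocks outside $\Omega$;
- the colours of the cells in the remainder or within distance $k$ of a block boundary.

This has entropy $O(Mk/L)$. Given their number, the other blocks are independent and uniform in $\Omega$. Their observation $O$ is determined by the side information, $\omega$, and the visible part of the deck of the picture.

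Take $\varepsilon=0$, and apply Proposition 2(i) with parameters decreasing to $\lambda$. This gives
$$\mathbb E\log Z=H(X\mid D)\le M(\lambda h-\mathcal H(\lambda))_++o(M).$$
Together with (2) and $\log Z\ge0$, this proves (c). ∎

## 4. A second solution is not scrambled

For the rest of the paper, $n^d\le\lambda M$ with $\lambda<\lambda_c$ fixed. If $n^d\le M^{1/3}$, then whp all cubes of side $k-1$ carry distinct patterns, and $X$ is reconstructible [9]. So assume $n^d>M^{1/3}$.

Let $X'$ be uniform among the pictures with the same deck as $X$. The pair $(X,X')$ is exchangeable, and $\mathbb P(X'\ne X)\ge\frac12\mathbb P(Z>1)$. It suffices to prove that $X'=X$ whp.

Call a cell $z$ of $X'$ *$\eta$-covered* if there is a set of at most $\eta k^d$ translations with the following property. For all but $\eta k^d$ positions $v\in z-[0,k)^d$, some translation $t$ in the set makes $W_{v+t}(X)$ agree with $W_v(X')$, except possibly at the cell corresponding to $z$.

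**Proposition 6.** *For every $\eta>0$, the expected number of cells that are not $\eta$-covered is $o(M)$.*

*Proof.* Fix a small $\gamma>0$ and a large integer $J$. Then fix $\varepsilon>0$ small in terms of both. Put $\mathsf N=Mq^{-2db}=\varepsilon_kM/k^d$.

*Holes.* A marked cell $z$ of $X$ is a *hole* if, whichever colour is put at $z$, no other cell within distance $2b$ is marked. This depends only on the other cells within distance $3b$ of $z$.

Recolouring a hole $z$ does not change the set of marked cells. Nor does it change the set of holes: any other marked cell $z'$ is more than $2b$ from $z$, so no cross contains both. Let $X^\circ$ consist of $\omega$ and of $X$ with its holes left blank. Given $X^\circ$, the colours of the holes are independent and uniform. Every window containing a hole has a hidden card, so $X^\circ$ determines the visible deck.

Call a card $w$ *simple* if it has exactly one flagged cell $o$, this cell is more than $3b$ from the boundary of the card, and it satisfies the hole condition. For simple $w$, put
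$$\mathcal O(w)=\{u+o:\ W_u(X)\text{ agrees with }w\text{ off }o\}.$$
Each such $u+o$ is a hole. It is the only hole in the window $u$, since recolouring it turns the card into $w$ and preserves the set of holes. Thus $\mathcal O(w)$ is determined by $X^\circ$. The card $w$ occurs in $X$ exactly when some hole in $\mathcal O(w)$ has colour $w(o)$.

Call $w$ *testable* if it is simple and $|\mathcal O(w)|\le J$. Given $X^\circ$, a testable card occurs with probability at most $1-2^{-J}$. These events are independent for cards with disjoint sets $\mathcal O(w)$.

*Lists.* Cut $X'$ into blocks as in Section 3.6. Whp at most $M/(BL)$ of them lie outside $\Omega$. This event is independent of $\omega$, and we work on it. The side information then takes at most $\exp(O(M/k^{d+1}))$ values.

Each value, together with $X^\circ$, determines an observation $O$ and a list
$$\mathcal L=\{y:\mu(y)\ge e^{-\varepsilon^{3/2}B}\},\qquad|\mathcal L|\le e^{\varepsilon^{3/2}B}.$$
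If $O$ is impossible, take the list to be empty. By Proposition 2(ii) and Markov's inequality, each block of $X'$ belongs to the list for the true side information with probability $1-O(\varepsilon^{1/2})$. Call such a block *listed*.

Put $r_0=\lceil\gamma\mathsf N/J^2\rceil$ and $r_1=\lceil\gamma\varepsilon_kB/J\rceil$. A *witness* is a value of the side information together with $\lceil r_0/r_1\rceil$ blocks from its list, repetitions allowed, such that:

- all cards of these blocks occur in $X$;
- among these cards are $r_0$ testable ones with disjoint sets $\mathcal O(w)$.

The second condition is determined by $X^\circ$. So the probability that a witness exists is at most
$$\exp\big(O(M/k^{d+1})+\lceil r_0/r_1\rceil\varepsilon^{3/2}B-2^{-J}r_0\big)\le\exp(-2^{-J-1}r_0)$$
for small $\varepsilon$. This is negligible, and we assume there is no witness.

As long as possible, collect $r_1$ testable cards from a single listed block of $X'$, keeping all the collected sets $\mathcal O(w)$ disjoint. The process stops before $r_0$ cards are collected. So the union $\mathcal U$ of the collected sets has fewer than $Jr_0$ holes.

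For each listed block $y$, take a maximal disjoint family of sets $\mathcal O(w)$ avoiding $\mathcal U$, where $w$ ranges over the testable cards of $y$. Its union $\mathcal U_y$ has at most $\gamma\varepsilon_kB$ holes. For every testable card $w$ of $y$, the set $\mathcal O(w)$ meets $\mathcal U\cup\mathcal U_y$.

*Counting.* Consider the marked cells $z$ of $X'$ that lie in a block $y$, at distance at least $k$ from its boundary. We discard four kinds.

1. *The block $y$ is unlisted, or two of its cubes of radius $3b$ agree off their centres.* This has probability $O(\varepsilon^{1/2})$, since $q^{1-(6b+1)^d}L^{2d}=o(1)$. The markings of different cells are pairwise independent by (F1). Cauchy–Schwarz then bounds the expected number of discarded cells by $O(\varepsilon^{1/4})\mathsf N$.

2. *More than $\eta k^d/2$ windows containing $z$ are not testable.* Conditioning on $z$ being marked leaves $X'$ uniform. By (F1) and the calculation in (3), a random window containing $z$ fails to be simple with probability at most $\varepsilon+o(1)$. The expected number of windows agreeing with it off $z$ is at most $1+q\lambda$, and this number is the same in $X$ as in $X'$. So we discard $O((\varepsilon+1/J)/\eta)\mathsf N$ cells in expectation.

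3. *More than $\eta k^d/2$ windows containing $z$ are testable and have $\mathcal O(w)\cap\mathcal U\ne\emptyset$.* A given hole serves at most $J$ testable windows of $X'$ for each offset $o$. A testable window contains only one marked cell. So we discard $O(J|\mathcal U|/\eta)=O(\gamma/\eta)\mathsf N$ cells.

4. *The testable windows containing $z$ use more than $\eta k^d$ holes of $\mathcal U_y$.* After the first discard, different marked cells of a block use different holes. Since $\sum_y|\mathcal U_y|\le\lambda\gamma\mathsf Nk^d$, we discard $O(\gamma/\eta)\mathsf N$ cells.

Each remaining $z$ is $\eta$-covered by the translations $x-z$, where $x$ ranges over the holes of $\mathcal U_y$ that it uses.

Being covered does not depend on $\omega$. Given $(X,X')$, each interior cell is marked with probability $\mathsf N/M$. So the expected number of uncovered cells is at most
$$O\big(\varepsilon^{1/4}+(\varepsilon+1/J+\gamma)/\eta\big)M+o(M).$$
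The coefficient of $M$ can be made arbitrarily small. ∎

## 5. Local rigidity

The *groups* of a set $U$ of positions are its connected components, where two positions are adjacent if their windows overlap. The *spread* $\operatorname{sp}(U)$ is the sum of $\min(k,\operatorname{diam})$ over the groups.

**Lemma 7.** *Let $\mathcal W$ be a fixed set of $k^{O(1)}$ cards, and let $r\ge1$. The probability that some set $U$ with $\operatorname{sp}(U)\ge r$ has $W_u(X)\in\mathcal W$ for all $u\in U$ is at most $q^{-rk^{d-1}/2}$.*

*Proof.* From each non-singleton group choose two positions at distance between $\min(k,\operatorname{diam})$ and $2k$. The expected number of such pairs with cards in $\mathcal W$ and $\min(k,\text{distance})=j$ is at most $k^{O(1)}q^{-jk^{d-1}}$. Pairs from different groups occupy disjoint cells. So the probability is at most
$$q^{-rk^{d-1}/2}\sum_{i\ge1}\Big(\sum_{j\ge1}k^{O(1)}q^{-jk^{d-1}/2}\Big)^i,$$
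and the sum is $o(1)$. ∎

Fix a small $\alpha>0$. A *modification at $x$* recolours cells within distance $\alpha k$ of $x$ and changes the colour of $x$. A *realisation* of a set $P$ of modified windows is an injection from $P$ to windows of the unmodified picture that preserves cards. Call $x$ *rare* for $X$ if one of the following holds.

- **(R1)** Within distance $k^{d+2}$ of $x$ there is a boundary cell, or there are two different cubes of side $\lfloor k/(2d)\rfloor$ whose patterns differ in at most two cells.
- **(R2)** For some modification at $x$, some set $P$ of windows containing $x$ has a realisation with at most $|P|-\alpha^{d+1}k^d$ groups.
- **(R3)** For some modification at $x$, the set of all windows containing $x$ has a realisation.

**Lemma 8.** *For small $\alpha$ there is $c>0$ such that whp at most $M^{1-2c}$ cells are rare.*

*Proof.* At most $M^{1-1/d+o(1)}$ cells are near the boundary. By Markov's inequality, it suffices to show that any other cell $x$ is rare with probability exponentially small in $k^d$. For (R1) this follows from (F1).

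Suppose (R1) fails. A modified window containing $x$ differs from the original one, and it contains an unmodified cube of side $\lfloor k/(2d)\rfloor$. So every realisation avoids $x+[-k,k]^d$. Condition on the colours in that cube, and take a union bound over the at most $q^{(3\alpha k)^d}$ modifications.

A group of size $g$ satisfies $g-1\le(2\operatorname{diam})^d$. Hence (R2) forces spread at least $\alpha^{1+1/d}k/2$. By Lemma 7, its probability is at most $q^{(3\alpha k)^d-\alpha^{1+1/d}k^d/4}$. This suffices for small $\alpha$, because $1+1/d<d$.

If (R3) holds and (R2) fails, then all but $\alpha^{d+1}k^d$ of the modified cards occur disjointly. By (F2), a given card occurs with probability at most $1-e^{-2\lambda}$. By (F3), the probability is at most
$$q^{(3\alpha k)^d}\binom{k^d}{\lfloor\alpha^{d+1}k^d\rfloor}(1-e^{-2\lambda})^{k^d/2},$$
which again suffices for small $\alpha$. ∎

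**Lemma 9.** *There is $\eta>0$ such that whp the following holds for every picture $Y$ with the deck of $X$ and every cube $Q=v+[-5k,5k)^d\subset V$. Suppose that $P\subset Q$, that $|Q\setminus P|\le\eta k^d$, and that $\phi:P\to V$ is an injection such that:*

- *$W_u(Y)$ agrees with $W_{\phi(u)}(X)$, except possibly at the unique cell of the window $u$ in the grid $v+(k\mathbb Z-1)^d$;*
- *$\phi(P)$ has at most $\eta k^d$ groups, and its windows contain no rare cell.*

*Then the pattern of $Y$ on $v+[-3k,4k)^d$ occurs in $X$.*

*Proof.* There are at most $q^{(11k)^d}$ patterns on the union of the windows of $Q$. For each, the cards of $\phi(P)$ lie in a fixed set of size $k^{O(1)}$. By Lemma 7, whp every such $\phi(P)$ has spread at most $3\cdot11^dk$.

Call a group *large* if it has more than $(\gamma k)^d$ positions, where $\gamma$ is a small constant. Any other non-singleton group has size at most $2(\gamma k)^{d-1}\min(k,\operatorname{diam})$. Write the sizes of the large groups as $(a_ik)^d$, with $a_1$ largest. Given $\theta>0$, taking $\gamma$ and $\eta$ small gives
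$$10^d-\theta\le\sum_ia_i^d\le10^d.$$
The number $j$ of large groups is bounded. We claim that whp, for all such configurations,
$$\sum_i\big((a_i+1)^d-1\big)\le11^d+\theta.\tag{11}$$

Partition the positions into cubes of side $\lfloor\sqrt k\rfloor$. Choose one representative of each large group in each cube that it meets. Let $\mathcal V$ be the number of cells in the windows of the representatives. The Brunn–Minkowski inequality gives $\mathcal V\ge\sum_i(a_i+1-o(1))^dk^d$.

There are $O(\mathcal V/k^{d/2})$ representatives. After one is located in each group, there are $k^{O(1)}$ choices for the position and card of each representative. The expected number of configurations with given $j$ and $\mathcal V$ is therefore at most $q^{(11k)^d}(\lambda M)^jq^{-(1-o(1))\mathcal V}$. Summing over $\mathcal V\ge(11^d+j+\theta/2)k^d$ proves (11).

Expand (11), and use $\sum a_i^r\ge(\sum a_i^d)^{r/d}$ for $2\le r\le d$. This gives
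$$\sum_i a_i\le10+1/d+O(\theta)\le10.51 .$$
Since $\sum a_i^d\le a_1^{d-1}\sum a_i$, we get $a_1\ge9.5$. So $\rho=\sum_{i\ge2}a_i\le1.01$. Next,
$$10^{d-1}(10-a_1)\le10^d-a_1^d\le\rho^d+\theta$$
gives $a_1\ge9.89$. Hence $\rho\le0.62$ and $10^d-a_1^d<0.4$. The preimage $P_0$ of the largest group therefore omits fewer than $0.4k^d$ positions of $Q$.

Consider the subcubes of $Q$ of side $k-\lfloor k/(2d)\rfloor$. Each has volume at least $k^d/2$, so two of them that differ by a unit shift share a point of $P_0$. Two windows positioned in the same subcube share a cube of side $\lfloor k/(2d)\rfloor$. Since (R1) fails, $\phi(u)-u$ is constant on the part of $P_0$ in each subcube, and hence on all of $P_0$.

Every cell of $v+[-4k,5k)^d$ lies in a window of $P_0$. So $Y$ agrees there with one translate of $X$, except possibly on the grid. A disagreement at a grid cell of $v+[-3k,4k)^d$ would give (R3) at the corresponding cell of $X$, because $Y$ has the deck of $X$. ∎

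## 6. Exact reconstruction

### 6.1 Intact positions

Extend both pictures to $\mathbb Z^d$ by a blank symbol. Whp each of them has the following properties.

- **(T1)** Different cubes of side $2k$ that contain a whole window carry different patterns.
- **(T2)** No two boxes touching opposite faces carry the same pattern, if their sides are $k-1$ (orthogonal to those faces) and $2k,k,\dots,k$.
- **(T3)** No card occurs more than $k^{3d}$ times.

For (T1), two cubes with equal patterns are cut by the boundary in the same way. If $i$ coordinates are uncut, there are $n^{2i}k^{O(1)}$ such pairs and at least $2^ik^d$ coloured cells in each cube. Since $2^i>2i/d$, (F1) suffices. For (T2), the expected number of pairs is $O(n^{2d-2}q^{-2(k-1)k^{d-1}})=o(1)$. For (T3), a violation gives $j\ge k^{2d}/2^d$ disjoint copies of a card, which has probability at most $M\lambda^j/j!$.

A position $u$ of either picture is *intact* if its pattern on $u+[-k,2k)^d$ occurs around some position of the other picture. By (T1), this defines a bijection between the intact positions of the two pictures. The decks agree, so it extends to a bijection $\sigma:V\to V$ with $W_{\sigma u}(X')=W_u(X)$. Let $S$ and $S'$ be the sets of non-intact positions of $X$ and $X'$. Then $\sigma S=S'$.

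By (T1), intact positions within distance $k$ of each other have the same displacement $\sigma u-u$. The same holds for $\sigma^{-1}$. Following a shortest lattice path gives
$$\operatorname{dist}_{\ell^1}(u,S)=\operatorname{dist}_{\ell^1}(\sigma u,S').\tag{12}$$
If $S$ is empty, then $\sigma$ is a translation of $V$ onto itself, and $X'=X$.

**Shell property.** Let $u\in S$ and $3k\le r=O(k)$. Suppose that all positions at distance between $r$ and $r+3k$ from $u$ are intact. They form a connected set, because $d\ge2$ and $n\gg k$. So they have a common displacement $t$. This shell sees every nearby face of either picture, so $X$ and $X'(\cdot+t)$ have the same blank cells within distance $r+3k$ of $u$. Let $\Gamma$ be the set of cells within that distance where their colours differ. Then $\Gamma$ lies within distance $r+k$ of $u$. It is nonempty because $u\in S$.

Partition $V$ into *tiles*, which are cubes of side $k$, truncated at the boundary. Let $s$ be the larger of the numbers of tiles meeting $S$ and meeting $S'$. All our whp statements hold for both pictures, so we may suppose that $S$ meets $s$ tiles.

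Call a position of either picture *exceptional* if one of the following lies within distance $100k$ of it:

- a rare cell of that picture;
- a window whose card differs in at most one cell from a card that occurs in the other picture within distance $100k$ of a rare cell.

By Lemma 8 and (T3), whp at most $M^{1-c}$ positions are exceptional.

### 6.2 Whp $s=o(M/k^d)$

Let $v$ be a non-exceptional position of $X'$. The cube $Q$ of Lemma 9 is a union of $10^d$ cubes $z-[0,k)^d$, with $z$ in the grid. If all these cells $z$ are $10^{-d}\eta$-covered, their translations define a map $\phi$ as in that lemma. It is injective because (R1) fails for $X'$ near $v$. Lemma 9 then shows that every position within distance $2k$ of $v$ is intact.

By Proposition 6, whp this applies to all but $o(M)$ positions $v$. It applies to no position in a tile meeting $S'$, and there are only $o(M/k^d)$ truncated tiles. The same argument applies to $S$.

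### 6.3 Whp $s\le M^{1-c/2}$

Fix a small $\eta_1>0$. A *zone* is a set of positions of $X$ whose image under $\sigma$ meets at least $\eta_1k^d$ tiles. A tile meets at most one group of a set, so it suffices for the image to have $\eta_1k^d$ groups.

**Claim.** *Within distance $20k$ of each non-exceptional $u\in S$ there are two zones, with the windows of one disjoint from the windows of the other.*

Suppose first that some $u'\in S$ is at distance between $12k$ and $15k$ from $u$. Apply Lemma 9 with the pictures interchanged and $\phi=\sigma$. It shows that $u+[-5k,5k)^d$ and $u'+[-5k,5k)^d$ are both zones, as required.

Otherwise the shell property provides $t$ and $\Gamma$. If $\operatorname{diam}\Gamma\le\alpha k$, the cells of $\Gamma+t$ satisfy (R3) for $X'$, which makes $u$ exceptional. So, after reflecting coordinates, the coordinate sum varies by more than $\alpha k$ on $\Gamma$.

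Let $z\in\Gamma$ maximise the coordinate sum, and put $\rho=\lfloor\alpha k/(3d)\rfloor$. Consider the $\rho^d$ windows whose lowest corner lies in $z-[0,\rho)^d$. They contain $z$, and they meet $\Gamma$ only within distance $d\rho$ of $z$. So they are windows of a modification of $X'$ at $z+t$, and $\sigma$ realises them.

Since (R2) fails, their image has at least $\rho^d-\alpha^{d+1}k^d$ groups, which is at least $\rho^d/2$ for small $\alpha$. They therefore form a zone. A minimiser of the coordinate sum gives a second zone in the same way. The two families of windows are disjoint because $2d\rho<\alpha k$. This proves the claim.

Now suppose $M^{1-c/2}\le s\le\delta M/k^d$, where $\delta$ is a small constant. Choose $\Theta(s)$ non-exceptional points of $S$ at mutual distance at least $50k$. The intact positions in a zone account for only $O(1)$ image tiles. So the image of each zone meets at least $\eta_1k^d/2$ of the at most $s$ tiles that meet $S'$.

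Take two independent samples of $j=\lceil s/k^d\rceil$ uniformly random tiles meeting $S'$. For each chosen point, with probability bounded below, the first sample hits the image of its first zone and the second hits the image of its second. Some choice of samples therefore gives:

- $2j$ patterns on cubes of side $2k-1$, containing at most $4s$ cards in total;
- $r=\lceil c_1s\rceil$ pairs of windows of $X$ carrying these cards, where all $2r$ windows are disjoint and the two windows of each pair are within distance $40k$.

Here $c_1>0$ does not depend on $\delta$. The probability that $X$ admits such a configuration is at most
$$q^{2j(2k)^d}\binom{O(Mk^d)}{r}\Big(\frac{4s}{M}\Big)^{2r}\le\Big(\frac{Csk^d}{M}\Big)^r\le(C\delta)^r.$$
For small $\delta$, the sum of these bounds over $s\ge M^{1-c/2}$ is $o(1)$.

### 6.4 Whp $s=0$

We finish with a cluster count similar to that of Ding and Liu [4]. A *repeat* is a cube of side $k-1$ in $X$ whose pattern also appears at a different place within distance $O(k)$ of $S$.

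**Every $u\in S$ is within distance $6k$ of a repeat.** A *break* is a pair $(u_1,e)$, with $e$ a signed coordinate vector, such that $\sigma u_1+e\in V$ and $\sigma^{-1}(\sigma u_1+e)\ne u_1+e$. The overlap of the windows $\sigma u_1$ and $\sigma u_1+e$ then appears at two different places in $X$. By (12), a break near $u$ gives a repeat.

Suppose there is no break within distance $4k$ of $u$. Then $\sigma^{-1}$ is a translation on $V\cap(\sigma u+[-k,k]^d)$. Since $u$ is not intact, there is a *cut* within distance $k$ of $u$: a pair $u_1,u_1+e\in V$ with $\sigma u_1+e\notin V$. As there is no break, also $\sigma(u_1+e)-e\notin V$. So the two images lie on opposite faces of $V$.

Choose $e'\perp e$ with $\sigma u_1+(2k+1)e'\in V$. For $0\le j\le2k+1$ we have $\sigma(u_1+je')=\sigma u_1+je'$, and the pair $u_1+je',\,u_1+e+je'$ is again a cut. The images $\sigma(u_1+e+je')$ also advance by $e'$, apart from at most one jump between opposite faces. A run of $k+1$ values of $j$ without a jump contradicts (T2).

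**Each component has many disjoint repeats.** Let $T=T(d)$ be a large constant. Join two tiles meeting $S$ if they are within distance $100Tk$. In each resulting component $\mathcal C$, choose a point $u\in S$. Let $i_{\mathcal C}$ be the number of coordinates in which $u$ is farther than $10Tk$ from both faces.

We find $r_{\mathcal C}\le2^d|\mathcal C|$ disjoint repeats within distance $10Tk$ of $\mathcal C$, with
$$r_{\mathcal C}\ge|\mathcal C|/T\qquad\text{and}\qquad r_{\mathcal C}\ge4i_{\mathcal C}/d.\tag{13}$$

If $|\mathcal C|\ge T$, take a repeat near each tile. A fraction of these depending only on $d$ can be chosen disjoint. This gives (13) for large $T$.

If $|\mathcal C|<T$, then one of the shells around $u$ with $r=5k,10k,\dots,5Tk$ is intact. Take $t$ and $\Gamma$ from the shell property. Consider the $2^{i_{\mathcal C}}$ sign vectors $\chi\in\{\pm1\}^d$ that point away from every nearby face. For each, let $z_\chi$ maximise $\langle\chi,\cdot\rangle$ on $\Gamma$, and put
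$$K_\chi=z_\chi+\prod_{j=1}^d\chi_j[1,k-1].$$
This cube misses $\Gamma$. If $\chi\ne\chi'$, then $\langle\chi-\chi',z_\chi-z_{\chi'}\rangle\ge0$. So some coordinate in which $\chi$ and $\chi'$ differ separates $K_\chi$ from $K_{\chi'}$.

The window of $X'$ on $t+z_\chi+\prod_j\chi_j[0,k-1]$ contains a copy of $X|_{K_\chi}$. It differs from the aligned window of $X$ at $z_\chi$, so $\sigma^{-1}$ matches it to some other window of $X$. It lies within $O(k)$ of $S'$, since otherwise the displacement would be constant across the inside of the shell and $\Gamma$ would be empty. By (12), $K_\chi$ is a repeat. Thus $r_{\mathcal C}=2^{i_{\mathcal C}}$ satisfies (13).

**The union bound.** Put $r=\sum_{\mathcal C}r_{\mathcal C}$, so that $s/T\le r\le2^ds$. Repeats from different components are disjoint.

Suppose $n_i$ components have $i_{\mathcal C}=i$. The tile containing the chosen point of such a component has $O(M^{i/d})$ possible locations. These tiles can be chosen in at most
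$$\prod_i\frac{(CM^{i/d})^{n_i}}{n_i!}\le e^{O(s)}(M/s)^{\sum_i in_i/d}\le e^{O(s)}(M/s)^{r/4}$$
ways. Here we used $s^{n_i}/n_i!\le e^s$ and (13). The graph on tiles has bounded degree, so the remaining tiles can be chosen in $e^{O(s)}$ ways.

Keep $\lceil r/2\rceil$ repeats whose translations to their second copies have the same lexicographic sign. There are $k^{O(s)}$ choices for this set of cubes, and $sk^{O(1)}$ choices for each second copy. By (F1), all the required equalities hold with probability $q^{-(k-1)^d\lceil r/2\rceil}$.

For $1\le s\le M^{1-c/2}$, after summing over $r$ and the $n_i$, the probability of such a configuration is at most
$$q^{O(k^{d-1})s}(s/M)^{s/(4T)}\le\big(q^{O(k^{d-1})}M^{-c/(8T)}\big)^s.$$
The sum over $s\ge1$ is $o(1)$. Hence whp $S$ is empty and $X'=X$. This proves Theorem 1(a). ∎
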